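\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\SO}{\mathop{\mathrm{SO}}\nolimits}
\newcommand{\SU}{\mathop{\mathrm{SU}}\nolimits}
\def\bCP{{\bf CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ddb}{i\partial\overline\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\ q.~e.~d. \vspace{0.2in}}

\begin{document}

\title{An Elementary Construction of CYT and SKT Structures\\
on Connected Sums of Products of Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of D.~Grantcharov,
G.~Grantcharov and Y.~S.~Poon that
$(k-1)(S^2\times S^4)\#k(S^3\times S^3)$ carries a CYT structure and
an SKT structure for every $k\geq 1$. One toric bundle, given by the
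same formula for all $k$, supports both. The only differential
equation to be solved is Poisson's equation, and the total space is
identified without a classification theorem.
\end{abstract}

\section{Introduction}

This article concerns two conditions on the torsion connection of a
Hermitian manifold. Let $(M,J,g)$ be Hermitian of complex dimension
$n$, with K\"ahler form $F(A,B)=g(JA,B)$. Exactly one connection
$\nabla$ preserves $g$ and $J$ and has totally skew-symmetric torsion
$T$. It is called the KT or Bismut connection, and it satisfies
\cite{G1}
\begin{equation}\label{torsion}
g(T(A,B),C)=dF(JA,JB,JC).
\end{equation}
The Hermitian structure is {\it Calabi-Yau with torsion} (CYT) when
the holonomy of $\nabla$ lies in $\SU(n)$. It is {\it strong KT} (SKT)
when $\partial\overline\partial F=0$.

CYT geometry goes back to Strominger \cite{Strom} and Hull \cite{Hu}.
Following the toric bundle examples of Goldstein and Prokushkin
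\cite{GP}, Grantcharov, Grantcharov and Poon \cite{GGP} found both
kinds of structure on an infinite family of simply connected
6-manifolds. Their CYT construction fixes the complex structure of the
fiber and looks for a K\"ahler class on the base that solves a
nonlinear cohomological equation. It divides into the cases $k=1$,
$k=2$, $3\leq k\leq 8$ and $k\geq 9$. The third case invokes
K\"ahler-Einstein metrics on del Pezzo surfaces. The fourth needs a
Nakai-Moishezon criterion and the list of negative curves on the
blow-up of $\bCP^2$ at points of a cubic. The total spaces are then
recognized by a spectral sequence and the classification in \cite{GL}.

We fix the K\"ahler class and adapt the fiber to it. The cohomological
equation then becomes an inequality.

\medskip
\noindent{\bf Proposition}\hspace{.1in}{\it Let $L_1,L_2$ be
holomorphic line bundles on a compact K\"ahler surface $(X,F_X)$, and
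let $M$ be the fiber product of their circle bundles. If
$K_X\cong L_1^{a_1}\otimes L_2^{a_2}$ for some integers $a_1,a_2$, and
$c_1(X)\cdot[F_X]>0$, then $M$ admits a CYT structure.}
\medskip

We apply this to the hyperplane class and the total exceptional
divisor on the blow-up of $\bCP^2$ at $k$ points. The same bundle
carries an SKT structure, and it visibly bounds a 7-dimensional
handlebody. Theorems \ref{main CYT} and \ref{main SKT} thus recover
the main result of \cite{GGP}.

\medskip
\noindent{\bf Theorem}\hspace{.1in}{\it There are a CYT structure and
an SKT structure on $(k-1)(S^2\times S^4)\#k(S^3\times S^3)$ for each
integer $k\geq1$.}
\medskip

As in \cite{GGP}, the two structures are not claimed to agree. Our
proof uses no result of that paper. Besides textbook complex geometry
and topology, it needs the solvability of Poisson's equation and
Whitney's theorem that homotopic embeddings of high codimension are
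isotopic.

Several of the ideas have earlier sources. The form of the metrics
comes from \cite{GP} \cite{GGP}, and the SKT computation is that of
\cite{GGP}; Swann \cite{Swann} allows an arbitrary flat metric on the
fiber. Lemma \ref{criterion} combines a known criterion \cite{Strom}
\cite{CCDLMZ} \cite[Lemma 2.3]{GRST} with a conformal change as in
\cite{GIP}, and we reprove it. G.~Grantcharov \cite{Gr} varied the
complex structure of the fiber to get CYT metrics on homogeneous
spaces. Closest to our choice of fiber coframe is the description of
threefolds that are both CYT and SKT in \cite{ABLS}
\cite[Section 2.1]{ALL}, where one connection form has the Ricci form
as curvature, up to sign, and the other has primitive curvature. The
diffeomorphism type of our bundle is a special case of results of
Galaz-Garc\'\i a and Reiser \cite{GR}. Our direct argument for it is
related to Duan's suspensions \cite[Example 1.4 and (3.1)]{Duan}, and
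the device of simplifying a cobounding manifold is familiar from
\cite{GLM} \cite{Hs}. What is offered here is the uniform choice of
bundle and coframes, and the short proof that results.

Throughout, manifolds are connected unless stated otherwise, corners
are smoothed, and a form on the base of a bundle is identified with its
pull-back.

\section{Hermitian structures on toric bundles}\label{setup}

Let $(X,F_X)$ be a compact K\"ahler surface. For a real function $u$,
the form $\ddb u\wedge F_X$ is a fixed nonzero multiple of
$(\Delta u)F_X^2$. The solvability of Poisson's equation therefore
reads as follows.
\begin{itemize}
\item[(P)] Every real 4-form on $X$ with integral zero equals
$\ddb u\wedge F_X$ for some smooth real function $u$.
\end{itemize}

Let $L_1,L_2$ be holomorphic line bundles on $X$ with Hermitian
metrics, and let $\pi:M\to X$ be the fiber product of their unit circle
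bundles. As a smooth $T^2$-bundle, $M$ does not depend on the metrics.
The bundle $\pi^*L_j$ has a tautological unit section $s_j$, whose
derivative under the Chern connection is $i\theta_j\otimes s_j$ for a
real connection form $\theta_j$. The curvature $d\theta_j$ is a
$(1,1)$-form on $X$ in the class $-2\pi c_1(L_j)$.

Multiplying the metric of $L_j$ by $e^u$ adds $\ddb u$ to $d\theta_j$.
By (P), we may and do choose the metrics so that
\begin{equation}\label{trace}
d\theta_j\wedge F_X=\lambda_jF_X^2
\quad\mbox{with $\lambda_j$ constant}, \qquad j=1,2.
\end{equation}

By a {\it fiber coframe} we mean a basis $(\alpha,\beta)$ of the
two-dimensional real vector space spanned by $\theta_1$ and $\theta_2$.
It defines an almost complex structure on $M$, whose $(1,0)$-forms are
spanned by those of $X$ together with $\varphi=\alpha+i\beta$. Since
$d\varphi$ has type $(1,1)$, this structure is integrable, and $\pi$ is
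holomorphic. As
$\alpha\wedge\beta=\frac i2\varphi\wedge\overline\varphi$, the form
\begin{equation}\label{metric}
F=uF_X+\alpha\wedge\beta
\end{equation}
is the K\"ahler form of a Hermitian metric on $M$ for every positive
function $u$ on $X$.

\section{CYT connections}

The CYT condition can be tested with exterior derivatives alone.

\begin{lemma}\label{criterion}
Let $F$ be the K\"ahler form of a Hermitian manifold of complex
dimension three. Suppose that a nowhere vanishing $(3,0)$-form $\Psi$
and a real 1-form $\vartheta$ satisfy
\begin{equation}\label{lee}
d(F^2)=\vartheta\wedge F^2, \qquad d\Psi=\vartheta\wedge\Psi.
\end{equation}
Then $|\Psi|^{-2}F$ defines a CYT structure.
\end{lemma}
\bproof Replacing $(F,\Psi,\vartheta)$ by
$(e^fF,e^{2f}\Psi,\vartheta+2df)$ preserves (\ref{lee}) and multiplies
$|\Psi|^2$ by $e^f$. Taking $e^f=|\Psi|^{-2}$, we may assume that
$|\Psi|=1$. Then $\nabla\Psi=i\gamma\otimes\Psi$ for a real 1-form
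$\gamma$, and it suffices to show that $\gamma=0$.

Let $Z_1,Z_2,Z_3$ be a unitary basis of $(1,0)$-vectors at a point, and
put $V=\overline Z_3$. Evaluate $2\,dF\wedge F=\vartheta\wedge F^2$ on
$(V,Z_1,\overline Z_1,Z_2,\overline Z_2)$. Using
$F(Z_j,\overline Z_\ell)=i\delta_{j\ell}$ and then (\ref{torsion}), we
get
\[
\vartheta(V)=-i\sum_{j=1}^3dF(V,Z_j,\overline Z_j)
=\sum_{j=1}^3g(T(V,Z_j),\overline Z_j),
\]
where the terms with $j=3$ vanish. Next express $d\Psi$ through
$\nabla$ and $T$. Since $\Psi$ and its covariant derivatives have type
$(3,0)$, every term with $V$ in one of their slots vanishes, and so
\begin{align*}
d\Psi(V,Z_1,Z_2,Z_3)
&=(\nabla_V\Psi)(Z_1,Z_2,Z_3)
 +\sum_{j=1}^3\Psi(Z_1,\dots,T(V,Z_j),\dots,Z_3)\\
&=\big(i\gamma(V)+\vartheta(V)\big)\,\Psi(Z_1,Z_2,Z_3).
\end{align*}
The second equation in (\ref{lee}) now gives $\gamma(V)=0$. As $V$ is
an arbitrary unit $(0,1)$-vector and $\gamma$ is real, $\gamma=0$.
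\eproof

\begin{proposition}\label{CYT}
In the setting of Section \ref{setup}, suppose that
$K_X\cong L_1^{a_1}\otimes L_2^{a_2}$ with $a_1,a_2\in\ZZ$, and that
$c_1(X)\cdot[F_X]>0$. Then $M$ admits a CYT structure.
\end{proposition}
\bproof Put
\[
\alpha=a_1\theta_1+a_2\theta_2, \qquad
\beta=\lambda_2\theta_1-\lambda_1\theta_2, \qquad
\lambda=a_1\lambda_1+a_2\lambda_2.
\]
By (\ref{trace}), $d\alpha\wedge F_X=\lambda F_X^2$ and
$d\beta\wedge F_X=0$. Since $d\alpha$ represents $2\pi c_1(X)$,
integration over $X$ shows that $\lambda>0$. In particular
$(\alpha,\beta)$ is a fiber coframe. After replacing $F_X$ by
$2\lambda F_X$ we have $2\,d\alpha\wedge F_X=F_X^2$. The form
$F=F_X+\alpha\wedge\beta$ then satisfies
\[
d(F^2)=2F_X\wedge(d\alpha\wedge\beta-\alpha\wedge d\beta)
=F_X^2\wedge\beta=\beta\wedge F^2.
\]

The section $\Omega=s_1^{a_1}\otimes s_2^{a_2}$ of $\pi^*K_X$ is a
nowhere vanishing $(2,0)$-form on $M$, and
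$d\Omega=i\alpha\wedge\Omega$. Indeed, write
$\Omega=\phi\,dz_1\wedge dz_2$ in holomorphic coordinates on $X$, and
let $h$ be the squared norm of $dz_1\wedge dz_2$ in the metric induced
from $L_1$ and $L_2$. Then $i\alpha=d\phi/\phi+\partial\log h$, while
$\partial\log h\wedge dz_1\wedge dz_2=0$.

Let $\Psi=(\alpha+i\beta)\wedge\Omega$. We have
$d(\alpha+i\beta)\wedge\Omega=0$, because a surface has no nonzero
$(3,1)$-forms. Therefore
\[
d\Psi=-(\alpha+i\beta)\wedge i\alpha\wedge\Omega
=\beta\wedge\alpha\wedge\Omega=\beta\wedge\Psi,
\]
and Lemma \ref{criterion} applies with $\vartheta=\beta$. \eproof

\section{Examples of CYT structures}

\subsection{A toric bundle on the blow-up of $\bCP^2$}\label{example}

Fix $k\geq1$. Let $X$ be the blow-up of $\bCP^2$ at any $k$ distinct
points of the open unit ball in $\CC^2\subset\bCP^2$. Write $H$ for the
hyperplane class and $E=E_1+\cdots+E_k$ for the sum of the exceptional
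curves, so that
\[
H^2=1,\qquad H\cdot E=0,\qquad E^2=-k.
\]
Let $M_k$ be the toric bundle determined by
\[
L_1={\cal O}(-H), \qquad L_2={\cal O}(E).
\]
Then $K_X\cong L_1^3\otimes L_2$. For small $\varepsilon>0$ the class
$H-\varepsilon E$ is K\"ahler \cite[Chapter 1, Section 4]{GH}, and
$c_1(X)\cdot(H-\varepsilon E)=3-k\varepsilon>0$. By Proposition
\ref{CYT}, $M_k$ admits a CYT structure.

\subsection{CYT structures on $(k-1)(S^2\times S^4)\#k(S^3\times S^3)$}

It remains to identify $M_k$. Let $Y\subset X$ be the preimage of the
closed unit ball, with blow-down map $\sigma:Y\to D^4$. Let $P$ be the
circle bundle of $L_2$ over $Y$.

\begin{lemma}\label{boundary}
$M_k$ is diffeomorphic to $\partial(D^2\times P)$.
\end{lemma}
\bproof The complement of the interior of $Y$ is
\[
N=\{[z_0:z]\in\bCP^2\ :\ z_0\in\CC,\ z\in\CC^2,\ |z_0|\leq|z|\}.
\]
A point of the circle bundle of $L_1$ is a point of $X$ together with a
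real ray in the corresponding line of $\CC^3$. Over $Y$ this bundle is
$S^1\times Y$, where $(\zeta,y)$ gives the ray through
$\zeta(1,\sigma(y))$. Over $N$ its total space is $D^2\times S^3$,
where the ray through $(z_0,z)$ gives $(z_0,z)/|z|$. The canonical
section of $L_2$ vanishes only on $E$. It thus trivializes $L_2$ over
$N$ and identifies $\partial P$ with $S^3\times S^1$. Consequently
\[
M_k=(S^1\times P)\cup_\tau(D^2\times\partial P),\qquad
\tau(\zeta,w,t)=(\zeta,\zeta w,t),
\]
for $(\zeta,w,t)\in S^1\times S^3\times S^1$.

Regard $\CC^2$ as the quaternions, with $\CC$ acting on the left. The
group $S^3$ of unit quaternions is simply connected, so the inclusion
$S^1\subset S^3$ extends to a smooth map $q:D^2\to S^3$. Then
$(\zeta,w,t)\mapsto(\zeta,q(\zeta)w,t)$ extends $\tau$ to a
diffeomorphism of $D^2\times\partial P$. We may therefore replace
$\tau$ by the identity, which gives $\partial(D^2\times P)$. \eproof

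Whitney's theorem \cite[Theorem 6]{Wh}, with isotopy extension, says
that homotopic embeddings of a closed, possibly disconnected,
$p$-manifold into a closed manifold of dimension at least $2p+2$ are
ambient isotopic. In a 6-manifold, then, disjoint null-homotopic
spheres of dimension $p=1$ or $2$ can be moved to standard spheres in
disjoint balls. Attaching a handle along a standard $p$-sphere in a
ball, with any framing, amounts to a boundary connected sum with a
linear disc bundle over $S^{p+1}$. We write $\natural$ for boundary
connected sum.

\begin{proposition}\label{topology}
The manifold $W=D^2\times P$ is diffeomorphic to
$(k-1)(S^2\times D^5)\,\natural\,k(S^3\times D^4)$.
\end{proposition}
\bproof We first note that
\begin{equation}\label{invariants}
w_2(W)=0, \qquad b_2(W)=k-1.
\end{equation}
Both $L_1$ and $L_2$ become trivial on $P$, hence so does $K_X$. As
$w_2(P)$ is the pull-back of $w_2(X)=c_1(K_X)$ mod 2, it vanishes. The
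second equation follows from the Gysin sequence of $P\to Y$, since
$H^1(Y)=0$, $H^2(Y)=\ZZ^k$ and the Euler class $E$ is nonzero.

Next we find handles for $W$. The manifold $Y$ is a boundary connected
sum of tubular neighborhoods $Y_j$ of the spheres $E_j$, so it is
obtained from $Y_1$ by attaching $k-1$ disjoint 2-handles. Since $L_2$
has degree $-1$ on $E_1$, the part of $P$ over $E_1$ is $S^3$. The part
over $Y_1$ is then a linear $D^2$-bundle over $S^3$, and hence is
$S^3\times D^2$. The part over each of the 2-handles is the product of
that handle with $S^1$. Cutting $S^1$ into two arcs splits it into a
2-handle followed by a 3-handle. Thus $W$ is obtained from
$S^3\times D^4$ by attaching $k-1$ handles of index 2, which gives a
manifold $W'$, and then $k-1$ handles of index 3.

As $S^3\times S^3$ is simply connected, the attaching circles of the
2-handles are null-homotopic. Each 2-handle therefore adds a
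$D^5$-bundle over $S^2$, which is trivial because $w_2(W)=0$. Hence
\[
W'\cong(S^3\times D^4)\,\natural\,(k-1)(S^2\times D^5).
\]
In particular $\partial W'$ is simply connected, and
$\pi_2(\partial W')\cong H_2(\partial W')\cong H_2(W')\cong\ZZ^{k-1}$.
The quotient of this group by the attaching spheres of the 3-handles is
$H_2(W)$, which still has rank $k-1$ by (\ref{invariants}). So these
spheres are null-homotopic in $\partial W'$. Each 3-handle therefore
adds a $D^4$-bundle over $S^3$, which is trivial because
$\pi_2(\SO(4))=0$. \eproof

\begin{theorem}\label{main CYT}
There is a CYT structure on $(k-1)(S^2\times S^4)\#k(S^3\times S^3)$
for each $k\geq1$.
\end{theorem}
\bproof By Lemma \ref{boundary} and Proposition \ref{topology}, this
manifold is diffeomorphic to $M_k$, which has a CYT structure by
Section \ref{example}. \eproof

\section{SKT connections}

We return to the setting of Section \ref{setup}.

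\begin{proposition}\label{SKT}
If a fiber coframe $(\alpha,\beta)$ satisfies
\begin{equation}\label{square}
\int_X(d\alpha\wedge d\alpha+d\beta\wedge d\beta)=0,
\end{equation}
then the metric {\rm(\ref{metric})} is SKT for a suitable positive
function $u$.
\end{proposition}
\bproof As $d\varphi$ has type $(1,1)$, we have
$\overline\partial(\varphi\wedge\overline\varphi)
=d\varphi\wedge\overline\varphi$ and
$\partial\overline\partial(\varphi\wedge\overline\varphi)
=d\varphi\wedge d\overline\varphi$. Hence
\[
\ddb F=\ddb u\wedge F_X
-\tfrac12(d\alpha\wedge d\alpha+d\beta\wedge d\beta).
\]
By (\ref{square}) and (P), some real function $u$ makes the right side
vanish. Adding a constant makes $u$ positive. \eproof

\begin{theorem}\label{main SKT}
There is an SKT structure on $(k-1)(S^2\times S^4)\#k(S^3\times S^3)$
for each $k\geq1$.
\end{theorem}
\bproof We have identified this manifold with $M_k$. For the fiber
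coframe $(\sqrt k\,\theta_1,\theta_2)$, the integral in (\ref{square})
is $4\pi^2(kH^2+E^2)=0$. Apply Proposition \ref{SKT}. \eproof

\section{Remarks}

\subsection{Free circle actions}
Goldstein and Lininger \cite{GL} proved that a closed simply connected
spin 6-manifold with torsion-free cohomology and a free smooth circle
action is diffeomorphic to $(k-1)(S^2\times S^4)\#k(S^3\times S^3)$,
where $k=b_2+1$. By Theorems \ref{main CYT} and \ref{main SKT}, every
such manifold has a CYT structure and an SKT structure. This is the
alternative wording of the theorems in \cite{GGP}, and only this
rewording uses \cite{GL}.

\subsection{A common complex structure}
The proof of Proposition \ref{CYT} works equally well with $t\beta$ in
place of $\beta$, for any $t>0$. On $M_k$, the class of $d\beta$ is a
nonzero multiple of $k\varepsilon H-E$, whose square
$k(k\varepsilon^2-1)$ is negative. The class of $d\alpha$ has square
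$4\pi^2(9-k)$. For $k\leq8$ we can therefore choose $t$ so that
$(\alpha,t\beta)$ satisfies (\ref{square}). One complex structure on
$M_k$ then carries both a CYT metric and an SKT metric.

Asking a single metric to have both properties is a harder problem,
which we do not address. It leads to a nonlinear equation of order six;
see \cite{ABLS} \cite{ALL} \cite{ALLR} for the theory and for recent
examples.

\end{document}
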